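# A short proof that special and finitely generated valuations of an affine log Calabi–Yau variety are intrinsic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuchen Liu proved that the finitely generated and the special valuations in the dual complex of an affine log Calabi–Yau variety $U$ do not depend on the compactification used to define them. We give a short proof of a stronger statement: $v$ is finitely generated if and only if $\operatorname{gr}_v\mathcal O(U)$ is, and $v$ is special if and only if, in addition, $\operatorname{Spec}\operatorname{gr}_v\mathcal O(U)$ is klt. The first equivalence was conjectured by Liu. One application of Kawamata–Viehweg vanishing reduces both to the standard case of divisorial valuations.

## 1. Introduction

### Setting

We work over an algebraically closed field $k$ of characteristic zero. A *triple* $(X,D;\Delta)$ consists of a normal projective variety $X$ and $\mathbb Q$-divisors $0\le\Delta\le D$ such that

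- $(X,D)$ is lc and $K_X+D\sim_{\mathbb Q}0$;
- $(X,\Delta)$ is klt and $B:=D-\Delta$ is ample.

Put $U=X\setminus\operatorname{Supp}B$, which is affine, and $A=\mathcal O(U)$. An *lc place* is a real valuation of $K(X)/k$ with log discrepancy zero for $(X,D)$. We include the trivial valuation.

If $D$ is reduced, then $U=X\setminus D$ and $\Delta|_U=0$. In this case $U$ is called an *affine log Calabi–Yau variety*, and the triple is a *log CY–Fano compactification* of $U$. The *dual complex* $\mathcal D(U)$ is the set of nontrivial lc places modulo scaling.

For a valuation $v$ and a $k$-subspace $V\subset K(X)$, put
$$\operatorname{gr}_vV=\bigoplus_{\lambda\in\mathbb R}\{f\in V: v(f)\ge\lambda\}/\{f\in V: v(f)>\lambda\}.$$
Write $\operatorname{in}_vf$ for the class of $f\ne0$ in degree $v(f)$. Thus $\operatorname{in}_vf=\operatorname{in}_vg$ means $v(f-g)>v(f)$. The operation $\operatorname{gr}_v$ preserves inclusions, and it preserves the dimension of finite-dimensional spaces.

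Choose $l$ so divisible that $L=lB$ is Cartier and $l(K_X+D)\sim0$. The anti-log-canonical ring of $(X,\Delta)$ is
$$R=\bigoplus_{m\ge0}R_ms^m\subset A[s],\qquad R_m=H^0(X,mL)\subset A.$$
The valuation $v$ is *finitely generated* if $\operatorname{gr}_vR=\bigoplus_m(\operatorname{gr}_vR_m)s^m$ is a finitely generated $k$-algebra. In that case put $X_v=\operatorname{Proj}\operatorname{gr}_vR$.

Write $\Delta=\sum d_PP$, and let $I_P=\bigoplus_mH^0(X,mL-P)s^m$ be the ideal of $P$. Following [LXZ, §4], put $\Delta_v=\sum d_PP_v$, where $P_v$ is the divisorial part of the subscheme of $X_v$ defined by $\operatorname{gr}_vI_P$. A finitely generated $v$ is *special* if $(X_v,\Delta_v)$ is klt. Throughout, klt includes normality.

The usual convention gives the section $fs^m$ the value $v(f)+m\,v(L)$, which only shifts the grading. Since $\operatorname{gr}_vR$ is a domain, replacing $l$ by a multiple changes neither notion.

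### Known results

**Theorem 1** (Liu [Liu, Theorem 1.1]). *Let $U$ be an affine log Calabi–Yau variety. The set of finitely generated valuations and the set of special valuations in $\mathcal D(U)$ are independent of the log CY–Fano compactification.*

A special case for surfaces is due to Peng; see [Liu, Remark 1.6]. To my knowledge, Liu's is the only previous proof in general. It encodes both properties by Xu's multi-degenerations over $\mathbb A^r$ [Xu], and compares the lc places of the multi-degenerations of two compactifications through a birational contraction in families. It also uses the theory of families of slc pairs, and test configurations with reducible central fibre [ABB+].

Liu conjectured that finite generation can be read off from $A$ alone [Liu, Conjecture 6.2], and observed that one implication is easy.

### What is new

We give a direct proof of Theorem 1 by proving that conjecture, together with an analogue for special valuations.

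When $\operatorname{gr}_vA$ is finitely generated, put $U_v=\operatorname{Spec}\operatorname{gr}_vA$. Define $\Delta_{U,v}$ on $U_v$ in the same way as $\Delta_v$, using the ideals of the $P\cap U$ in $A$. It depends only on $U$, $\Delta|_U$ and $v$, and it is zero when $D$ is reduced.

**Theorem 2.** *Let $(X,D;\Delta)$ be a triple and $v$ an lc place.*

1. *$v$ is finitely generated if and only if $\operatorname{gr}_vA$ is finitely generated.*
2. *In that case, $v$ is special if and only if $(U_v,\Delta_{U,v})$ is klt.*

The proof works with a single compactification. It uses no multi-degenerations, no slc pairs, and no finite generation theorem for valuations of higher rank.

The new ingredient is a splitting lemma (Lemma 3). It shows that every initial form has a lift that is optimal for all lc places at once (Lemma 4). If $\operatorname{gr}_vA$ is finitely generated, the initial forms of these lifts do not change when $v$ is moved to a suitable divisorial valuation (Proposition 5). The divisorial case is standard, and we include its proof (Lemma 6). Section 6, which is not needed for Theorems 1 and 2, also recovers Liu's maximality criterion.

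**Sources of ideas.** Moving to a nearby divisorial valuation is an idea of Li and Xu [LX, Lemma 2.10]. The use of vanishing in Lemma 3 is modelled on the Kollár–Shokurov connectedness theorem [KM, Theorem 5.48]. Optimal lifts imitate the valuatively independent bases of Blum and Liu [BL]. For reduced $D$, Lemma 4 could be deduced from their theorem, but that theorem is itself proved with multi-degenerations and we do not use it. Lemma 6 follows the method of [BLX, Appendix A].

### Results used

Besides resolution of singularities, we use four standard facts.

**(F1) Lc places are monomial** [JM, Corollary 5.4 and Remark 3.9]; see also [LXZ, §2.2]. Let $Y$ be a log resolution of an lc pair. Let $\Sigma$ be a reduced snc divisor on $Y$ containing the exceptional locus and the strict transform of the boundary. Take components $E_1,\dots,E_r$ of $\Sigma$ of log discrepancy zero, and a generic point $\eta$ of their intersection. The monomial valuations $v_\alpha$ at such points $\eta$, with weights $\alpha\in\mathbb R_{>0}^r$, are exactly the nontrivial lc places. If $\alpha$ is rational, then $v_\alpha$ is divisorial. Note that no other component of $\Sigma$ passes through $\eta$.

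**(F2) Kawamata–Viehweg vanishing** [KM, Theorem 2.64]. Let $M$ be a $\mathbb Q$-divisor with snc support on a smooth projective variety $Y$. If $M-K_Y$ is nef and big, then $H^1(Y,\mathcal O_Y(\lceil M\rceil))=0$.

**(F3) Extraction and finite generation** [BCHM, Corollaries 1.4.3 and 1.3.2]. A divisor of log discrepancy less than $1$ over a klt pair appears on a $\mathbb Q$-factorial projective birational model with no other exceptional divisor. A $\mathbb Q$-factorial projective variety $Z$ with a klt boundary $\Gamma\ge0$ such that $-(K_Z+\Gamma)$ is nef and big is a Mori dream space. In particular, its multi-section rings are finitely generated. (Kodaira's lemma reduces the nef and big case to the ample case.)

**(F4) Inversion of adjunction** [KM, Theorem 5.50 and Proposition 5.51]. Let $S$ be a prime Cartier divisor on a normal variety $Z$. Let $\Gamma\ge0$ be a $\mathbb Q$-divisor not containing $S$, with $K_Z+\Gamma$ $\mathbb Q$-Cartier. Then $(Z,S+\Gamma)$ is plt near $S$ if and only if $S$ is normal and $(S,\Gamma|_S)$ is klt.

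Facts (F3) and (F4) are used only for the divisorial case.

## 2. Optimal lifts

In a sum $f=g+h$, the summands may have worse poles than $f$. The next lemma removes the excess poles while keeping each summand small wherever it was small.

**Lemma 3 (splitting).** *Let $f=g+h$ with $f,g,h\in A$ nonzero. Then $f=g'+h'$ for some $g',h'\in A$ with the following properties.*

*(a) We have $u(g')\ge u(f)$ and $u(h')\ge u(f)$ whenever $u$ is an lc place, or $u=\operatorname{ord}_P$ for a component $P$ of $D$.*

*(b) For every lc place $u$,*
$$u(g)>u(f)\ \Rightarrow\ u(g')>u(f),\qquad u(h)>u(f)\ \Rightarrow\ u(h')>u(f).$$

*Proof.* Choose a projective log resolution $\mu:Y\to X$ and a divisor $\Sigma$ as in (F1). We may assume that $\Sigma$ contains the zeros and poles of $f,g,h$, and that $g/f:Y\to\mathbb P^1$ is a morphism. Let $Z_g$ and $Z_h$ be the zero sets of $g/f$ and $h/f=1-g/f$. They are disjoint, and each is a possibly empty union of components of $\Sigma$.

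For a prime divisor $E\subset Y$, let $a_E\ge0$ be its log discrepancy for $(X,D)$, and put
$$b_E=\operatorname{ord}_E(\mu^*B)\ge0,\qquad c_E=\operatorname{ord}_E(gh/f^2).$$
We have $a_E+b_E>0$ because $(X,\Delta)$ is klt. Also $c_E\ge1$ if $E\subset Z_g\cup Z_h$, and $c_E\le0$ otherwise. For rational numbers $0<\varepsilon\ll\delta\ll1$, set
$$M=\sum_E(a_E-1+\varepsilon b_E-\delta c_E)E,\qquad N=\lceil M\rceil=\sum_En_EE.$$
Then $M$ is supported on $\Sigma$, and $M-K_Y\sim_{\mathbb Q}\varepsilon\mu^*B$ is nef and big. By (F2), $H^1(Y,\mathcal O_Y(N))=0$. The coefficients of $N$ satisfy:

1. $n_E\ge0$ if $E\not\subset Z_g\cup Z_h$, because $a_E+\varepsilon b_E>0$ and $c_E\le0$.
2. $n_E\le0$ if $a_E<1$, because $\varepsilon$ and $\delta$ are small.
3. $n_E\le-1$ if $a_E=0$ and $E\subset Z_g\cup Z_h$, because $\varepsilon b_E\le\delta$.
4. $n_E\le\operatorname{ord}_Ef$ if $E$ is the strict transform of a prime divisor meeting $U$, because then $a_E\le1$, $b_E=0$ and $-\delta c_E\le2\delta\operatorname{ord}_Ef\le\operatorname{ord}_Ef$.

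The open sets $Y\setminus Z_h$ and $Y\setminus Z_g$ cover $Y$. By (1), the constant function $1$ is a section of $\mathcal O_Y(N)$ on their intersection. Since $H^1(Y,\mathcal O_Y(N))=0$, the Mayer–Vietoris sequence gives
$$1=p+q,\qquad p\in H^0(Y\setminus Z_h,\mathcal O_Y(N)),\quad q\in H^0(Y\setminus Z_g,\mathcal O_Y(N)).$$
Along any $E$, at least one of $p,q$ has order $\ge-n_E$. As $p+q=1$, it follows that
$$\operatorname{ord}_Ep,\ \operatorname{ord}_Eq\ \ge\ \min(0,-n_E)\qquad\text{for all }E.\tag{$*$}$$

Put $g'=fp$ and $h'=fq$. By $(*)$ and (4), these functions have no poles on the normal variety $U$, so they lie in $A$. By $(*)$ and (2), property (a) holds for the components of $D$.

For the trivial valuation there is nothing to prove. Let $u$ be a nontrivial lc place, with centre $\eta\in E_1\cap\dots\cap E_r$ as in (F1). By $(*)$ and (2), $p$ and $q$ are regular at $\eta$, which proves (a). If $u(g)>u(f)$, then $\eta\in Z_g$, so some $E_i$ lies in $Z_g$. By (3), $p$ vanishes along this $E_i$, so $u(p)>0$. The same argument applies to $h$ and $q$. This proves (b). ∎

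Call a subspace $V\subset A$ a *section space* if $V=H^0(X,mL)$, or $V=H^0(X,mL-P)$ for a component $P$ of $D$. Such a space is finite-dimensional. It is cut out of $A$ by lower bounds on the orders along components of $D$.

**Lemma 4 (optimal lifts).** *Let $v$ be an lc place, $V$ a section space, and $0\ne f\in V$. There is $\theta\in V$ with $\operatorname{in}_v\theta=\operatorname{in}_vf$ such that*
$$u(\theta)\ge u(g)$$
*for every lc place $u$ and every $g\in A$ with $\operatorname{in}_vg=\operatorname{in}_vf$.*

*Proof.* Among all $\theta\in V$ with $\operatorname{in}_v\theta=\operatorname{in}_vf$, choose one that minimizes the dimension of
$$V(\theta)=\{\varphi\in V: u(\varphi)\ge u(\theta)\text{ for all lc places }u\}.$$
Suppose that $u_0(g)>u_0(\theta)$ for some lc place $u_0$ and some $g$ as in the statement. Apply Lemma 3 to $\theta=g+(\theta-g)$ to obtain $\theta=g'+h'$.

By (a), $g'\in V$ and $V(g')\subset V(\theta)$. Since $v(\theta-g)>v(\theta)$, part (b) gives $v(h')>v(\theta)$, so $\operatorname{in}_vg'=\operatorname{in}_vf$. Part (b) also gives $u_0(g')>u_0(\theta)$, so $\theta\in V(\theta)\setminus V(g')$. This contradicts minimality. ∎

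## 3. Moving to a divisorial valuation

Let $v$ be a nontrivial lc place, and suppose that $\operatorname{gr}_vA$ is generated by the initial forms of finitely many nonzero $f_j\in A$. Choose $Y$ and $\Sigma$ as in (F1), with $\Sigma$ containing the zeros and poles of all the $f_j$. Then $v=v_\alpha$ at a generic point $\eta$ of some $E_1\cap\dots\cap E_r$.

Let $y_i$ be a local equation of $E_i$, and fix a $k$-algebra isomorphism $\widehat{\mathcal O}_{Y,\eta}\cong\kappa[[y_1,\dots,y_r]]$. Each $f\in A$ has poles only along $\Sigma$, so it has an expansion
$$f=\sum_{e\in\mathbb Z^r}\gamma_ey^e\in\kappa[[y]][(y_1\cdots y_r)^{-1}].$$
By the choice of $\Sigma$, each $f_j$ is a Laurent monomial times a unit of $\kappa[[y]]$.

For $\beta\in\mathbb R^r_{>0}$, the lc place $v_\beta$ is given by $v_\beta(f)=\min\{\langle\beta,e\rangle:\gamma_e\ne0\}$. We identify $\operatorname{in}_{v_\beta}f$ with the sum of the terms attaining this minimum. In this way every $\operatorname{gr}_{v_\beta}A$ becomes a $k$-subalgebra of the same ring $\kappa[y^{\pm1}]$.

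Let $\Lambda\subset\mathbb R^r$ be the smallest linear subspace defined over $\mathbb Q$ that contains $\alpha$, and put $W=\Lambda\cap\mathbb R^r_{>0}$. Then $W$ is open in $\Lambda$ and its rational points are dense. A rational linear form that vanishes at $\alpha$ vanishes on $\Lambda$.

**Proposition 5.** *For $V$, $f$ and $\theta$ as in Lemma 4, we have $\operatorname{in}_{v_\beta}\theta=\operatorname{in}_vf$ for all $\beta\in W$. Consequently $\operatorname{gr}_{v_\beta}V=\operatorname{gr}_vV$ for every section space $V$ and every $\beta\in W$.*

*Proof.* All $e\in\mathbb Z^r$ with $\langle\alpha,e\rangle=v(f)$ define the same linear function $\ell(\beta)=\langle\beta,e\rangle$ on $\Lambda$.

Write $\operatorname{in}_vf$ as a linear combination of products of the $\operatorname{in}_vf_j$, each of degree $v(f)$. Let $g\in A$ be the same combination of products of the $f_j$, so that $\operatorname{in}_vg=\operatorname{in}_vf$. Each of these products is a unit times a monomial $y^e$ with $\langle\alpha,e\rangle=v(f)$. Hence, by Lemma 4,
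$$v_\beta(\theta)\ge v_\beta(g)\ge\ell(\beta)\qquad\text{for all }\beta\in W.$$

So for each exponent $e$ occurring in $\theta$, the linear function $\langle\beta,e\rangle-\ell(\beta)$ is nonnegative on the open subset $W$ of $\Lambda$. It is therefore either identically zero or everywhere positive on $W$. Evaluating at $\alpha$ shows that it is zero exactly for the terms of $\operatorname{in}_v\theta$. Thus $\operatorname{in}_{v_\beta}\theta=\operatorname{in}_v\theta=\operatorname{in}_vf$.

It follows that $\operatorname{gr}_vV\subset\operatorname{gr}_{v_\beta}V$. Both spaces have dimension $\dim V$, so they are equal. ∎

## 4. The divisorial case

Since $A$ is the increasing union of the $R_m$, the degree zero part of $(\operatorname{gr}_vR)[s^{-1}]$ is $\operatorname{gr}_vA$. Likewise $\bigcup_mH^0(X,mL-P)$ is the ideal of $P\cap U$ in $A$. So if $v$ is any finitely generated valuation, then $\operatorname{gr}_vA$ is finitely generated and
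$$U_v=\{s\ne0\}\subset X_v,\qquad \Delta_{U,v}=\Delta_v|_{U_v}.\tag{$**$}$$

**Lemma 6.** *Let $w=\operatorname{ord}_E$ be a divisorial lc place. Then $w$ is finitely generated, and $(X_w,\Delta_w)$ is klt if and only if $(U_w,\Delta_{U,w})$ is klt.*

*Proof. Finite generation.* For small rational $\varepsilon>0$, the pair $(X,D-\varepsilon B)$ is klt, and $E$ has log discrepancy $\varepsilon\,w(B)<1$ for it. Let $\pi:X'\to X$ be a model containing $E$ as in (F3). The crepant pullback $(X',\Gamma)$ of this pair is klt, with $\Gamma\ge0$ and $-(K_{X'}+\Gamma)\sim_{\mathbb Q}\varepsilon\pi^*B$. By (F3), the ring $\bigoplus_{m,\lambda\in\mathbb N}H^0(X',m\pi^*L-\lambda E)$ is finitely generated. Hence so is its quotient $\operatorname{gr}_wR$.

*The degeneration.* Consider the Rees algebra
$$\mathcal R=\bigoplus_{m\ge0,\ \lambda\in\mathbb Z}\{f\in R_m:w(f)\ge\lambda\}\,t^{-\lambda}s^m.$$
It is generated by $t$ and lifts of homogeneous generators of $\mathcal R/t\mathcal R=\operatorname{gr}_wR$. It is normal, since $t$ is a prime element and $\mathcal R[t^{-1}]=R[t^{\pm1}]$ is normal.

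So $\mathcal X=\operatorname{Proj}\mathcal R$ is a normal variety, projective over $\mathbb A^1_t$. The fibre $\mathcal X_0=X_w$ is a prime Cartier divisor with complement $X\times\mathbb G_m$. Divisibility by $t$ in $\mathcal R$ shows that
$$\operatorname{ord}_{\mathcal X_0}\Big(\sum_j\varphi_jt^j\Big)=\min_j\,(w(\varphi_j)+j).$$
By (F1), this valuation is an lc place of the lc pair $(X\times\mathbb A^1,\ D\times\mathbb A^1+X\times0)$.

For a divisor $G$ on $X$, let $G_{\mathcal X}$ be the closure of $G\times\mathbb G_m$ in $\mathcal X$. Choose a rational $l$-canonical form $\omega$ on $X\times\mathbb A^1$ with divisor $-l(D\times\mathbb A^1+X\times0)$. Because $\operatorname{ord}_{\mathcal X_0}$ is an lc place, the divisor of $\omega$ on $\mathcal X$ is $-l(D_{\mathcal X}+\mathcal X_0)$. Both varieties are proper over $\mathbb A^1$, and for both pairs the log discrepancy of a divisor $F$ is $1+\operatorname{ord}_F(\omega)/l$. Thus $(\mathcal X,D_{\mathcal X}+\mathcal X_0)$ is lc, with the same lc places as the product pair.

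*The klt condition.* Since $t$ does not divide $s$ in $\mathcal R$, a sufficiently divisible power $s^d$ cuts out the Cartier divisor $dlB_{\mathcal X}$. Its complement is $\mathcal U=\{s\ne0\}$. Subtracting $B_{\mathcal X}$ from the boundary strictly increases the log discrepancy of every divisor centred in $\operatorname{Supp}B_{\mathcal X}$. As $\Delta_{\mathcal X}=D_{\mathcal X}-B_{\mathcal X}$, we conclude that
$$(\mathcal X,\Delta_{\mathcal X}+\mathcal X_0)\text{ is plt}\iff\text{its restriction to }\mathcal U\text{ is plt}.$$

This pair is klt away from $\mathcal X_0$. The ideal of $P_{\mathcal X}$ is $\mathcal R\cap I_P[t^{\pm1}]$, whose image modulo $t$ is $\operatorname{gr}_wI_P$. So $\Delta_{\mathcal X}$ restricts to $\Delta_w$ on the normal locus of $X_w$. By (F4) and $(**)$, the left side above says that $(X_w,\Delta_w)$ is klt, and the right side says that $(U_w,\Delta_{U,w})$ is klt. ∎

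## 5. Proofs of the theorems

*Proof of Theorem 2.* The trivial valuation satisfies all the conditions, so let $v$ be nontrivial. We saw at the start of Section 4 that if $v$ is finitely generated, then so is $\operatorname{gr}_vA$.

Now suppose that $\operatorname{gr}_vA$ is finitely generated. Choose a rational $\beta\in W$, scaled so that $w=v_\beta$ is of the form $\operatorname{ord}_E$. Proposition 5 gives
$$\operatorname{gr}_vR=\operatorname{gr}_wR,\qquad\operatorname{gr}_vI_P=\operatorname{gr}_wI_P$$
inside $\kappa[y^{\pm1}][s]$, for every component $P$ of $\Delta$. By Lemma 6, $\operatorname{gr}_vR$ is finitely generated, which proves (1). The same equalities identify $(X_v,\Delta_v)$ with $(X_w,\Delta_w)$, and $U_v$ with $U_w$. So (2) also follows from Lemma 6. ∎

*Proof of Theorem 1.* For completeness, we first check that two compactifications $(X,D;\Delta)$ and $(X',D';\Delta')$ of $U$ have the same lc places. For divisible $l$, take rational $l$-canonical forms $\omega,\omega'$ with $\operatorname{div}_X\omega=-lD$ and $\operatorname{div}_{X'}\omega'=-lD'$. Since $(X',D')$ is lc, $\omega'$ has order at least $-l$ along each component of $D$. Hence the function $\omega'/\omega$, which is a unit on $U$, is regular on $X$ and so constant. The two pairs therefore have the same log discrepancies.

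By Theorem 2, an lc place $v$ is finitely generated if and only if $\operatorname{gr}_v\mathcal O(U)$ is finitely generated. It is special if and only if, in addition, $\operatorname{Spec}\operatorname{gr}_v\mathcal O(U)$ is klt. Neither condition involves the compactification. ∎

Theorem 2 gives Liu's more general statements [Liu, Theorems 3.2 and 3.6] in the same way. Indeed, a crepant birational map $(X,D)\dashrightarrow(X',D')$ that restricts to an isomorphism $U\cong U'$ identifies the lc places, and it identifies $\Delta|_U=D|_U$ with $\Delta'|_{U'}=D'|_{U'}$.

## 6. Complement: the maximality criterion

For lc places, write $v\preceq u$ if $v(f)\le u(f)$ for all $f\in A$. Liu's second main result is the following. His proof uses [BL].

**Theorem 7** ([Liu, Theorems 1.3 and 3.15]). *A finitely generated lc place $v$ is special if and only if it is maximal for $\preceq$.*

*Proof. The trivial valuation.* An lc place that is nonnegative on $A$ has its centre on $U$, where $(X,D)$ is klt, so it is trivial. Hence the trivial valuation is maximal. It is also special.

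*Divisorial valuations.* Let $w=\operatorname{ord}_E$, and keep the notation of Lemma 6. Apply (F1) to the product of a log resolution of $(X,D)$ with $\mathbb A^1$. It shows that the lc places of $(\mathcal X,D_{\mathcal X}+\mathcal X_0)$ are the valuations
$$u^{(c)}\Big(\sum_j\varphi_jt^j\Big)=\min_j\,(u(\varphi_j)+cj),$$
where $u$ is an lc place of $(X,D)$ and $c\ge0$.

The coordinate ring of $\mathcal U$ is generated by $t$ and the elements $ft^{-w(f)}$ with $0\ne f\in A$. So $u^{(c)}$ is centred on $\mathcal U$ if and only if $cw\preceq u$. For $c=0$ this forces $u$ to be trivial.

On $\mathcal U$ we have $D_{\mathcal X}=\Delta_{\mathcal X}$. By the proof of Lemma 6, $w$ is therefore special if and only if every lc place centred on $\mathcal U$ is a multiple of $\operatorname{ord}_{\mathcal X_0}=w^{(1)}$. This says exactly that $w$ is maximal.

*The general case.* Use the notation of Section 3. By Proposition 5, the pair $(X_{v_\beta},\Delta_{v_\beta})$ does not depend on $\beta\in W$. Since rational points are dense in $W$, it suffices to show that maximality of $v_\beta$ does not depend on $\beta\in W$ near $\alpha$.

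By Proposition 5, there are finitely many $\theta_js^{m_j}\in R$ whose initial forms generate $\operatorname{gr}_{v_\beta}R$ for every $\beta\in W$. Given $0\ne f\in R_m$, repeatedly subtract lifts of initial forms. This terminates because $R_m$ is finite-dimensional. It expresses $f$ as a linear combination of products of the $\theta_j$, each of $v_\beta$-value at least $v_\beta(f)$. Therefore
$$v_\beta\preceq u\iff v_\beta(\theta_j)\le u(\theta_j)\text{ for all }j.$$

By (F1), the lc places form a finite disjoint union of open orthants. On each orthant, $u\mapsto u(\theta_j)$ is a minimum of finitely many integral linear forms. So, orthant by orthant, the condition "$v_\beta\preceq u$ and $u\ne v_\beta$" is a finite Boolean combination of homogeneous rational linear inequalities in $(\beta,u)$.

Eliminating $u$ by Fourier–Motzkin elimination, we see that maximality of $v_\beta$ is determined by the signs of finitely many rational linear forms in $\beta$. Each of these forms is either nonzero at $\alpha$ or zero on all of $\Lambda$. Their signs are therefore constant near $\alpha$ in $W$. ∎
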